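\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\vs}{\mathbf{v}^{\star}}
\newcommand{\ks}{\kappa^{\star}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SCB}{\mathscr{P}_{\mathrm{SCB}}}
\newcommand{\PDC}{\mathscr{P}_{\mathrm{DC}}}

\begin{document}
\title{A Short Proof and a Repair of the Optimality Guarantee for
Stochastic Coordinated Beamforming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic coordinated beamforming (SCB) minimizes transmit power under a
bound on the outage probability. Shi, Zhang and Letaief recast SCB as a
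difference-of-convex (DC) program. Their main theorem states that a limit of
their successive convex approximation algorithm is optimal whenever it
satisfies Slater's condition, and describes the limit of the approximation
parameter. We prove the reformulation from one integral identity, and the main
theorem from one convex combination, with no multipliers and no outside
convergence theorem. The proof also shows that the convex subproblem at the
limit never satisfies Slater's condition. The optimality clause is therefore
true but vacuous, while the clause on the parameter holds without that
hypothesis. The hypothesis cannot be dropped: on a two-antenna Rayleigh
channel, the algorithm converges to a point that is not even stationary.
Finally, we show that a slowly vanishing lower bound on the parameter restores
stationarity.
\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{ooperating} transmitters rarely know their channels exactly.
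When only the distribution of the channel state information (CSI) is
available, a natural goal is to serve all users with a prescribed probability
at the least power. This is the SCB problem, a joint chance constrained
program. Its convex approximations \cite{NS} give feasible beamformers but may
waste power.

Shi, Zhang and Letaief \cite{SZL} showed that SCB is equivalent to a DC program
\cite[Theorem 1]{SZL}. Their algorithm linearizes the concave part of the
constraint and optimizes the beamformer jointly with an approximation parameter
$\kappa>0$. Their main result \cite[Theorem 3]{SZL} has two clauses. First, a
limit that satisfies Slater's condition is globally optimal if SCB is convex,
and locally optimal otherwise. Second, $\kappa$ tends to zero unless the
distribution of the constraint value has a gap just below zero.

In this paper, we prove both clauses by testing the convex subproblem at
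$\kappa=0$. There the linearized constraint reduces to the linearization error,
which is negligible to first order. Any strict slack could thus be spent on
shrinking the beamformer, and this is impossible at a limit of the algorithm.

\subsection{Related Works}
The DC approximation of a chance constraint and its successive convex
approximation are due to Hong, Yang and Zhang \cite{HYZ}. They fix $\kappa$,
obtain a Karush--Kuhn--Tucker (KKT) point of the approximate problem, and then
let $\kappa$ decrease to zero. A smoothed version appears in \cite{HHZ}. The
proof in \cite{SZL} follows this route. It compares the KKT systems of two
nonconvex programs through a limit of rescaled multipliers, uses results of
\cite{RU,HHZ} to analyze $\kappa$, and invokes \cite[Property 3]{HYZ} for
convergence. It is the only earlier proof that we know. Recent DC methods
\cite{WJKB,LJJ,WJS} use other reformulations, for sampled or distributionally
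robust constraints.

Some of our ingredients are not new. Identity (\ref{avg}) is the integrated
form of a derivative formula used in \cite{HYZ,SZL}, and Step 1 of our main
proof is the usual limiting argument for inner approximation methods
\cite{MW,HYZ}. The failure in Section \ref{example} resembles the jamming of
feasible direction methods \cite{Wolfe}, and our remedy borrows the classical
rule of vanishing, non-summable steps. Cui, Liu and Pang \cite{CLP} caution
against letting an optimized approximation parameter reach zero. They analyze a
one-loop penalty method with a diminishing parameter, which is the closest
precedent for Theorem \ref{repair}.

\subsection{Contributions}
\begin{enumerate}
\item We give short, self-contained proofs of the reformulation (Theorem
\ref{equiv}) and of the main theorem of \cite{SZL} (Theorem \ref{main}). The
latter is extended from limits to cluster points and needs no constraint
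qualification on SCB.
\item We determine what the guarantee says. Its Slater hypothesis is never
met, and the guarantee is false if that hypothesis is dropped or is imposed on
SCB instead (Proposition \ref{jam}).
\item We change one constraint of the algorithm and prove a nonvacuous
guarantee (Theorem \ref{repair}). It yields a KKT point. It does not yield
local optimality, and an example shows that it cannot.
\end{enumerate}

\subsection{Organization}
Section \ref{model} fixes the model. Section \ref{alg} proves the two theorems
of \cite{SZL} and presents the modified algorithm. Section \ref{example} gives
the counterexample, and Section \ref{concl} concludes. The proofs of Theorem
\ref{repair} and Proposition \ref{jam}, which the main proof does not use, are
in the appendices.

\section{System Model and Problem Formulation}
\label{model}
A network of $L$ radio access units with $N$ antennas in total serves $K$
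single-antenna users. User $k$ has a random channel $\bh_k\in\mathbb{C}^N$,
noise power $\sigma_k^2>0$, target signal-to-interference-plus-noise ratio
$\gamma_k>0$, and beamformer $\bv_k\in\mathbb{C}^N$. Write $\bh=[\bh_k]$ and
$\bv=[\bv_k]$, and let $\bv_{lk}$ be the part of $\bv_k$ sent by unit $l$.
Power budgets $P_l>0$ define the compact convex set
\[
\V=\Big\{\bv:\ \textstyle\sum_k\|\bv_{lk}\|^2\le P_l,\ \forall l\Big\},
\]
which contains $\mathbf{0}$. Gradients refer to the real inner product
$\langle\bx,\by\rangle=\mathfrak{R}(\bx^{\sf H}\by)$.

\subsection{The SCB Problem}
User $k$ meets its target if and only if
\[
d_k(\bv)\triangleq\sigma_k^2+\sum_{i\ne k}|\bh_k^{\sf H}\bv_i|^2
-\frac{1}{\gamma_k}|\bh_k^{\sf H}\bv_k|^2\le0 .
\]
Put $Z(\bv)=\max_k d_k(\bv)$ and, for $t\ge0$,
\[
F(\bv,t)=\Pr\{Z(\bv)>-t\}.
\]
The outage probability is $f(\bv)=F(\bv,0)$. For $0<\epsilon<1$, the problem is
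\[
\SCB:\ \mathop{\rm minimize}_{\bv\in\V}\ \|\bv\|^2\quad
\text{subject to}\ \ f(\bv)\le\epsilon .
\]
Its feasible set $\Sf$ is closed, because $f$ is lower semicontinuous by
Fatou's lemma. Also $\mathbf{0}\notin\Sf$, because $f(\mathbf{0})=1$.

\subsection{Regularity of the CSI Model}
Let $C(\bv)=\sum_k|\bh_k^{\sf H}\bv_k|^2/\gamma_k$ and, as in \cite{SZL},
\[
u(\bv,\kappa)=\E\big[C(\bv)+(\kappa+Z(\bv))^+\big].
\]
The integrand is the maximum of $C$ and the functions $\kappa+d_k+C$, all of
which are convex quadratics. Hence $u$ is jointly convex.

\begin{assumption}\label{reg}
We have $\E\|\bh\|^2<\infty$. At every $\bv\in\Sf$, the function $u(\cdot,0)$
is differentiable and $\Pr\{Z(\bv)=0\}=0$.
\end{assumption}

This adds nothing to what \cite{SZL} uses. The first two conditions are needed
to define its algorithm, and the third is used in \cite[Appendix B]{SZL}.

Given a finite second moment, the assumption holds whenever $\bh$ has a
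density. Indeed, for $\bv\in\Sf$ each $d_k(\bv)$ is a nonconstant real
polynomial in $\bh_k$, since otherwise $d_k\equiv\sigma_k^2$ and $f(\bv)=1$. So
$0,d_1,\dots,d_K$ are almost surely distinct. The integrand of $u(\cdot,0)$ is
then almost surely differentiable at $\bv$, with a local Lipschitz constant
$O(\|\bh\|^2)$, and dominated convergence applies.

\section{Analysis of the Stochastic DC Programming Algorithm}
\label{alg}
Assumption \ref{reg} is in force throughout.

\subsection{Exactness of the DC Reformulation}
Taking expectations in
$(\kappa+z)^+-z^+=\int_0^\kappa 1_{\{z>-t\}}\,dt$ gives, for $\kappa>0$,
\begin{equation}\label{avg}
\hat f(\bv,\kappa)\triangleq\frac{u(\bv,\kappa)-u(\bv,0)}{\kappa}
=\frac1\kappa\int_0^\kappa F(\bv,t)\,dt .
\end{equation}
Since $F(\bv,\cdot)$ is nondecreasing, so is $\hat f(\bv,\cdot)$, and
$\hat f\ge f$. The DC program of \cite{SZL} is
\[
\PDC:\ \mathop{\rm minimize}_{\bv\in\V}\ \|\bv\|^2\quad
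\text{subject to}\ \ \inf_{\kappa>0}\hat f(\bv,\kappa)\le\epsilon .
\]

\begin{theorem}[Exact Reformulation]\label{equiv}
The problems $\PDC$ and $\SCB$ have the same feasible set, and are therefore
equivalent.
\end{theorem}
\begin{IEEEproof}
By (\ref{avg}) and monotonicity,
\[
\inf_{\kappa>0}\hat f(\bv,\kappa)=\lim_{t\searrow0}F(\bv,t)
=f(\bv)+\Pr\{Z(\bv)=0\}.
\]
This equals $f(\bv)$ on $\Sf$ and exceeds $\epsilon$ on $\V\setminus\Sf$.
\end{IEEEproof}

Atoms at zero do have to be excluded. If $K=N=1$ and
$h=\gamma_1=\sigma_1=P_1=1$, then $\SCB$ is feasible and $\PDC$ is not.

\subsection{The Algorithm and Its Slater Condition}
For $\bw\in\Sf$ and $\kappa\ge0$, define
\begin{align*}
B_{\bw}(\bv)&=u(\bv,0)-u(\bw,0)-\langle\nabla u(\bw,0),\bv-\bw\rangle,\\
g_{\bw}(\bv,\kappa)&=u(\bv,\kappa)-u(\bv,0)-\kappa\epsilon+B_{\bw}(\bv).
\end{align*}
The linearization error $B_{\bw}$ is nonnegative by convexity. The terms
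$u(\bv,0)$ cancel in $g_{\bw}$, so $g_{\bw}$ is jointly convex. It is the
linearized constraint of \cite{SZL}. By (\ref{avg}),
\begin{equation}\label{split}
g_{\bw}(\bv,\kappa)=\int_0^\kappa[F(\bv,t)-\epsilon]\,dt+B_{\bw}(\bv).
\end{equation}

\medskip\noindent\textbf{Algorithm 1} \cite{SZL}.
Start from $\bv^{[0]}\in\V$ and $\kappa^{[0]}>0$ with
$\hat f(\bv^{[0]},\kappa^{[0]})\le\epsilon$. For $j\ge0$, let
$(\bv^{[j+1]},\kappa^{[j+1]})$ solve
\begin{equation}\label{sub}
\mathop{\rm minimize}_{\bv\in\V,\ \kappa>0}\ \|\bv\|^2\quad
\text{subject to}\ \ g_{\bv^{[j]}}(\bv,\kappa)\le0 .
\end{equation}

By (\ref{split}), every iterate satisfies
$\hat f(\bv^{[j]},\kappa^{[j]})\le\epsilon$. Thus $\bv^{[j]}\in\Sf$, each
iterate is feasible for the next subproblem, and $\|\bv^{[j]}\|$ is
nonincreasing.

A limit $(\vs,\ks)$ satisfies \emph{Slater's condition} if the convex
subproblem built at it is strictly feasible, that is,
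\begin{equation}\label{slater}
g_{\vs}(\by,\mu)<0\quad\text{for some }\by\in\V,\ \mu>0 .
\end{equation}
The condition is not written out in \cite{SZL}. It is described there as the
usual constraint qualification of convex optimization and serves to invoke
\cite[Property 3]{HYZ}, which leads to (\ref{slater}). Asking the limit itself
to satisfy the DC constraint strictly is the special case
$(\by,\mu)=(\vs,\ks)$. The remaining reading, that $\SCB$ is strictly feasible,
makes the theorem false, as Section \ref{example} shows.

\subsection{The Optimality Guarantee}
Parts (a) and (b) below contain \cite[Theorem 3]{SZL}.

\begin{theorem}[Limits of the Algorithm]\label{main}
Let $(\vs,\ks)$ be the limit, or any cluster point, of a sequence generated by
Algorithm 1.
\begin{enumerate}
\item[(a)] If it satisfies Slater's condition, then $\vs$ is globally, and
hence locally, optimal for $\SCB$.
\item[(b)] In every case $f(\vs)=\epsilon$, and either $\ks=0$ or
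$\Pr\{Z(\vs)\in(-\ks,0]\}=0$.
\item[(c)] It never satisfies Slater's condition, so (a) holds vacuously.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
We have $\vs\in\Sf$ and $\|\bv^{[j]}\|\ge\|\vs\|$ for all $j$. Write
$g=g_{\vs}$.

\emph{Step 1: No strictly feasible point has less power than $\vs$.}
Let $g(\by,\mu)<0$ with $\by\in\V$ and $\mu>0$. The gradient of a finite convex
function is continuous on the set where it exists \cite[Theorem 25.5]{Rock}. So
$g_{\bv^{[j]}}(\by,\mu)<0$ for all large $j$ along the convergent subsequence,
and $\|\by\|\ge\|\bv^{[j+1]}\|\ge\|\vs\|$.

\emph{Step 2: Slater's condition forces $\vs=\mathbf{0}$.}
Take $(\by,\mu)$ from (\ref{slater}) and any $a>0$. For small $t>0$, the point
\[
(\by_t,\mu_t)=t\,(\by,\mu)+(1-t)\big((1-at)\vs,\,0\big)
\]
lies in $\V\times(0,\infty)$. Since $g$ is convex and $g(\cdot,0)=B_{\vs}$,
\begin{align*}
g(\by_t,\mu_t)&\le t\,g(\by,\mu)+(1-t)B_{\vs}(\vs-at\vs)\\
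&=t\,g(\by,\mu)+o(t)<0 .
\end{align*}
Step 1 gives $\|\vs\|\le\|\by_t\|\le t\|\by\|+(1-at)\|\vs\|$, that is,
$a\|\vs\|\le\|\by\|$. As $a$ is arbitrary, $\vs=\mathbf{0}$. So $\vs$ minimizes
the power over all of $\V$, which gives (a). But $\mathbf{0}\notin\Sf$, which
gives (c).

\emph{Step 3: The parameter.}
By (c), $g(\vs,\mu)\ge0$, or equivalently $\hat f(\vs,\mu)\ge\epsilon$, for all
$\mu>0$. Letting $\mu\searrow0$ as in Theorem \ref{equiv} gives
$f(\vs)\ge\epsilon$, so $f(\vs)=\epsilon$. If $\ks>0$, continuity of $u$ gives
$\hat f(\vs,\ks)\le\epsilon=F(\vs,0)$. By (\ref{avg}), the nondecreasing
function $F(\vs,\cdot)$ is then constant on $[0,\ks)$. This says that
$\Pr\{Z(\vs)\in(-\ks,0]\}=0$.
\end{IEEEproof}

\subsection{A Nonvacuous Guarantee}
Algorithm 1 can fail because $\kappa$ may shrink so fast that the steps are
summable. One change prevents this.

\medskip\noindent\textbf{Algorithm 2.}
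In (\ref{sub}), replace $\kappa>0$ by
\[
\kappa\ge\eta_j\triangleq\kappa^{[0]}/(j+1).
\]

Since $\eta_j$ decreases, $\kappa^{[j]}\ge\eta_j$, and each iterate is again
feasible for the next subproblem. The inequality
$(\kappa+z)^+-z^+\ge\kappa-|z|$ shows that every feasible point satisfies
\begin{equation}\label{kbound}
(1-\epsilon)\kappa\le\max_{\bv\in\V}\E|Z(\bv)| .
\end{equation}
So the feasible sets are compact and the iterates exist. Theorem \ref{main}
holds for Algorithm 2 with the same proof, because $\mu\ge\eta_j$ for large $j$
in Step 1.

\begin{theorem}[Stationarity with a Vanishing Floor]\label{repair}
Suppose that the following hold at each cluster point $\bw$ of the sequence
$\bv^{[j]}$ generated by Algorithm 2:
\begin{enumerate}
\item[(i)] $\nabla u(\cdot,0)$ exists and is Lipschitz near $\bw$;
\item[(ii)] $\nabla_{\bv}F$ exists and is continuous near $(\bw,0)$;
\item[(iii)] $\langle\nabla f(\bw),\bar\by-\bw\rangle<0$ for some
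$\bar\by\in\V$.
\end{enumerate}
Then some cluster point $\vs$ (the limit, if it exists) is a KKT point of
$\SCB$. Moreover, $\vs$ minimizes the power over every convex subset of $\Sf$
that contains it.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app_repair}.
\end{IEEEproof}

Conditions (ii) and (iii) are the smoothness and the constraint qualification
used in \cite[Appendix D]{SZL}, while (i) is additional. Both (i) and (ii) hold
if $\bh$ is a nondegenerate Gaussian vector and $\bw_1,\dots,\bw_K$ are
linearly independent. In that case $u$ and $F$ are integrals against the
density of the nondegenerate Gaussian array $[\bh_k^{\sf H}\bv_i]_{k,i}$, which
depends smoothly on $\bv$ near $\bw$.

The last assertion of Theorem \ref{repair} replaces the convex case of
\cite[Theorem 3]{SZL}. It refers to subsets because a nonempty $\Sf$ is never
convex: it is invariant under $\bv\mapsto-\bv$ and omits $\mathbf{0}$.

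\section{A Rayleigh Fading Example}
\label{example}
Let $L=K=1$, $N=2$, $\gamma_1=\sigma_1=1$ and
$\bh\sim\mathcal{CN}(\mathbf{0},\mathrm{diag}(2,1))$. Fix any
$\epsilon\in(0,1)$, and put
\[
q_0=-1/\ln(1-\epsilon),\quad P_1=2q_0,\quad \rho=\sqrt{q_0/2}.
\]
For $\bv=(\alpha,\beta)$, the gain $|\bh^{\sf H}\bv|^2$ is exponential with
mean $q(\bv)=2|\alpha|^2+|\beta|^2$. Therefore
\[
F(\bv,t)=1-e^{-(1+t)/q(\bv)},\quad \Sf=\{\bv\in\V:q(\bv)\ge q_0\}.
\]
Thus $\SCB$ is a strictly feasible linear program in $(|\alpha|^2,|\beta|^2)$.
Assumption \ref{reg} holds, and so do (i)--(iii) wherever $f=\epsilon$. The KKT
points are the points with $q=q_0$ and $\alpha\beta=0$. Those with $\beta=0$
have norm $\rho$ and are globally optimal. Those with $\alpha=0$ have power
$q_0$ and are not locally optimal.

\subsection{Stalling of the Original Algorithm}
\begin{proposition}[Convergence to a Nonstationary Point]\label{jam}
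Let $r>0$ be small enough, and start from $\bv^{[0]}=(\rho,r)$ with any
admissible $\kappa^{[0]}$. Then Algorithm 1 is well defined and converges to a
limit $(\vs,0)$. The point $\vs$ is neither a KKT point nor a local optimum of
$\SCB$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app_jam}.
\end{IEEEproof}

So the guarantee fails without (\ref{slater}), even for a problem that is
convex in the antenna powers, and even if ``optimal'' is weakened to
``stationary''.

\subsection{Behavior of the Modified Algorithm}
From the same starting point, with $r<\rho$, Algorithm 2 has a KKT cluster
point of power at most $\rho^2+r^2<q_0$. That point is globally optimal, so
$\|\bv^{[j]}\|^2$ converges to the optimal value.

Local optimality cannot be promised from every start. If $\bv^{[j]}$ has
$\alpha=0$, the subproblem is invariant under $\alpha\mapsto-\alpha$. Its
optimal $\bv$ is unique by strict convexity of the power, so it has $\alpha=0$
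too. A run of either algorithm that starts on this axis stays on it, and the
axis contains no local optimum.

\section{Conclusions and Future Works}
\label{concl}
The reformulation in \cite{SZL} follows from an averaging identity, and its
main theorem follows from testing the subproblem at $\kappa=0$. The second
argument also shows that the theorem does not certify the optimality of any
run. The original algorithm keeps every iterate feasible and makes the outage
constraint tight in the limit, but it may stall. A floor of order $1/j$ on
$\kappa$ restores stationarity. Two questions remain:
\begin{itemize}
\item Does Algorithm 2 avoid saddle points from almost every start?
\item How fast must the sample size grow for Theorem \ref{repair} to hold when
the expectations are estimated by simulation?
\end{itemize}

\appendices
\section{Proof of Theorem \ref{repair}}
\label{app_repair}
Call a cluster point $\bw$ \emph{improvable} if some $\by\in\V$ satisfies
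\[
\langle\bw,\by-\bw\rangle<0,\qquad\langle\nabla f(\bw),\by-\bw\rangle<0 .
\]
Fix such $\bw$ and $\by$. By (i), (ii) and the mean value theorem, there are an
open set $U\ni\bw$ and constants $c,\Lambda,\delta>0$ with the following
property. For $\bv\in U\cap\Sf$ and $s,t\in[0,\delta]$, the point
$\bx=\bv+s(\by-\bv)$ lies in $\V$ and satisfies
\begin{gather*}
\|\bx\|^2\le\|\bv\|^2-cs,\qquad F(\bx,t)\le F(\bv,t)-cs,\\
B_{\bv}(\bx)\le\Lambda s^2 .
\end{gather*}
For large $j$ with $\bv^{[j]}\in U$, take $\bv=\bv^{[j]}$ and
$s=c\eta_j/\Lambda$. Since
$\hat f(\bv^{[j]},\eta_j)\le\hat f(\bv^{[j]},\kappa^{[j]})\le\epsilon$,
(\ref{split}) gives
\[
g_{\bv^{[j]}}(\bx,\eta_j)\le-cs\eta_j+\Lambda s^2=0 .
\]
Thus $(\bx,\eta_j)$ is feasible for the $j$-th subproblem, and
\begin{equation}\label{drop}
\|\bv^{[j+1]}\|^2\le\|\bv^{[j]}\|^2-(c^2/\Lambda)\,\eta_j .
\end{equation}
If every cluster point were improvable, finitely many of the sets $U$ would
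cover the compact set of cluster points. They would contain $\bv^{[j]}$ for all
large $j$, and summing (\ref{drop}) would contradict $\sum_j\eta_j=\infty$.
Hence some cluster point $\vs$ is not improvable. By (\ref{kbound}) and Theorem
\ref{main}(b), $f(\vs)=\epsilon$.

Let $\mathcal{H}=\{\by\in\V:\langle\nabla f(\vs),\by-\vs\rangle\le0\}$. For
$\by\in\mathcal{H}$, test non-improvability with $(1-s)\by+s\bar\by$ and let
$s\searrow0$. This gives $\langle\vs,\by-\vs\rangle\ge0$, so $\vs$ minimizes
the power over $\mathcal{H}$. That convex program has the Slater point
$\bar\by$, so it has a multiplier $\lambda\ge0$ for which
$-2\vs-\lambda\nabla f(\vs)$ is normal to $\V$ at $\vs$. Together with
$f(\vs)=\epsilon$, these are the KKT conditions of $\SCB$.

Finally, if the segment from $\vs$ to $\by$ lies in $\Sf$, then $f\le f(\vs)$
along it. Hence $\by\in\mathcal{H}$ and $\|\by\|\ge\|\vs\|$.

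\section{Proof of Proposition \ref{jam}}
\label{app_jam}
We show that the whole path has length $O(r^2)$, whereas the KKT points are at
distance at least $r$ from the start. The constants $c,M,M',\tau>0$ below
depend only on $\epsilon$.

For $\bv\in\Sf$, let $s(\bv)=q(\bv)/q_0-1\in[0,3]$ and
\[
G(\bv,\kappa)=\int_0^\kappa[F(\bv,t)-\epsilon]\,dt .
\]
The integrand increases in $t$ and vanishes at $t=s(\bv)$. On $[0,s(\bv)]$, its
slope lies between $(1-\epsilon)/(4q_0)$ and $1/q_0$. Hence, for all
$\kappa\ge0$,
\begin{equation}\label{Gb}
G(\bv,\kappa)\ge-Ms(\bv)^2,\qquad G(\bv,s(\bv))\le-cs(\bv)^2 .
\end{equation}

Next, $u(\bv,0)=\E\max\{1,|\bh^{\sf H}\bv|^2\}=\phi(q(\bv))$, where
$\phi(q)=1+qe^{-1/q}$. Here $\phi''(q)=e^{-1/q}/q^3$ is positive and bounded,
and $1-\epsilon\le\phi'\le1$ on $[q_0,\infty)$. Writing $q_v=q(\bv)$ and
$q_w=q(\bw)$, we have
\begin{align*}
B_{\bw}(\bv)={}&\phi(q_v)-\phi(q_w)-\phi'(q_w)(q_v-q_w)\\
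&+\phi'(q_w)\,q(\bv-\bw).
\end{align*}
So, after adjusting $c$ and $M$, for $\bw\in\Sf$ and $\bv\in\V$,
\begin{equation}\label{Bb}
c\|\bv-\bw\|^2\le B_{\bw}(\bv)\le M\|\bv-\bw\|^2 .
\end{equation}

\emph{The iterates exist.}
The choice $\kappa^{[0]}=s(\bv^{[0]})>0$ is admissible by (\ref{Gb}). With
$\kappa\ge0$ allowed, (\ref{sub}) has a minimizer by (\ref{kbound}). If this
minimizer has $\kappa=0$, then (\ref{Bb}) forces $\bv=\bv^{[j]}$, so
$(\bv^{[j]},\kappa^{[j]})$ is a minimizer too. Thus there is always one with
$\kappa>0$.

\emph{Steps are bounded by the slack.}
Put $s_j=s(\bv^{[j]})$. The constraint in (\ref{sub}), together with
(\ref{split}), (\ref{Gb}) and (\ref{Bb}), gives
\begin{equation}\label{step}
c\|\bv^{[j+1]}-\bv^{[j]}\|^2\le Ms_{j+1}^2 .
\end{equation}

\emph{The slack is bounded by the progress.}
Suppose that $s_j>0$, and let $\bx=(1-\tau s_j)\bv^{[j]}$ with $\tau\le1/16$.
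Then $s(\bx)\ge s_j-2\tau s_j(1+s_j)\ge s_j/2$, and
\[
g_{\bv^{[j]}}(\bx,s(\bx))\le-cs_j^2/4+2q_0M\tau^2s_j^2\le0
\]
for a small enough fixed $\tau$. As $\|\bv^{[j]}\|\ge\rho$, it follows that
\[
\|\bv^{[j+1]}\|\le\|\bx\|\le\|\bv^{[j]}\|-\tau\rho s_j .
\]
The resulting bound on $\|\bv^{[j+1]}\|$ also holds when $s_j=0$. Summing over
$j$ gives
\[
\tau\rho\sum_js_j\le\|\bv^{[0]}\|-\rho\le\frac{r^2}{2\rho}.
\]

By (\ref{step}), the path therefore has length at most $M'r^2$. So $\bv^{[j]}$
converges to a point $\vs$ within $M'r^2$ of $(\rho,r)$. For small $r$, both
coordinates of $\vs$ are nonzero, and $\vs$ is not a KKT point. It is not a
local optimum either: lowering $|\beta|^2$ by $2p$ and raising $|\alpha|^2$ by
a small $p>0$ preserves $q$ and saves power $p$.

Finally, $\kappa^{[j]}$ is bounded by (\ref{kbound}), and $Z(\vs)$ has a
positive density on $(-\infty,1)$. Theorem \ref{main}(b) then shows that every
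cluster point of $\kappa^{[j]}$ is zero.

\begin{thebibliography}{99}
\bibitem{NS} A.~Nemirovski and A.~Shapiro, ``Convex approximations of chance
constrained programs,'' \emph{SIAM J. Optim.}, vol.~17, no.~4, pp.~969--996,
2006.

\bibitem{SZL} Y.~Shi, J.~Zhang, and K.~B. Letaief, ``Optimal stochastic
coordinated beamforming for wireless cooperative networks with CSI
uncertainty,'' arXiv:1312.0363.

\bibitem{HYZ} L.~J. Hong, Y.~Yang, and L.~Zhang, ``Sequential convex
approximations to joint chance constrained programs: A Monte Carlo approach,''
\emph{Oper. Res.}, vol.~59, no.~3, pp.~617--630, 2011.

\bibitem{HHZ} Z.~Hu, L.~J. Hong, and L.~Zhang, ``A smooth Monte Carlo approach
to joint chance-constrained programs,'' \emph{IIE Trans.}, vol.~45, no.~7,
pp.~716--735, 2013.

\bibitem{RU} R.~T. Rockafellar and S.~Uryasev, ``Conditional value-at-risk for
general loss distributions,'' \emph{J. Banking Finance}, vol.~26, no.~7,
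pp.~1443--1471, 2002.

\bibitem{WJKB} P.~Wang, R.~Jiang, Q.~Kong, and L.~Balzano, ``A proximal DC
algorithm for sample average approximation of chance constrained
programming,'' arXiv:2301.00423.

\bibitem{LJJ} Z.~Li, N.~Jiang, and R.~Jiang, ``Solving chance constrained
programs via a penalty based difference of convex approach,''
arXiv:2603.13129.

\bibitem{WJS} Y.~Wang, N.~Jiang, and H.~Shen, ``On sequential convex
approximations of Wasserstein distributionally robust chance constrained
programs,'' arXiv:2611.41199.

\bibitem{MW} B.~R. Marks and G.~P. Wright, ``A general inner approximation
algorithm for nonconvex mathematical programs,'' \emph{Oper. Res.}, vol.~26,
no.~4, pp.~681--683, 1978.

\bibitem{Wolfe} P.~Wolfe, ``On the convergence of gradient methods under
constraint,'' \emph{IBM J. Res. Develop.}, vol.~16, no.~4, pp.~407--411, 1972.

\bibitem{CLP} Y.~Cui, J.~Liu, and J.-S. Pang, ``Nonconvex and nonsmooth
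approaches for affine chance-constrained stochastic programs,''
arXiv:2203.00175.

\bibitem{Rock} R.~T. Rockafellar, \emph{Convex Analysis}. Princeton University
Press, 1970.
\end{thebibliography}
\end{document}
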